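\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\M}{\mathsf M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\convlaw}{\overset{d}{\longrightarrow}}
\newcommand{\wick}[1]{\mathopen{:}#1\mathclose{:}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\sgn}{sgn}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}[section]

\title{All limit laws for anisotropic functionals of Gaussian fields\\ in the Gneiting class}
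\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the fluctuations of additive functionals of stationary Gaussian fields with Gneiting covariance, for every Hermite rank and for arbitrary growth rates of the two sides of the window. The central limit theorem is shown to be equivalent to one explicit condition, which applies to every non-negative covariance vanishing at infinity. For regularly varying factors we obtain the whole phase diagram, critical lines included. It has a transition in the growth rates, at which the limit is built on a non-separable kernel. Without regular variation, every limit point is the sum of a generalized Hermite variable and an independent Gaussian one, and in Gneiting's original family we identify exactly which laws occur. This extends the theorems of Leonenko, Maini, Nourdin and Pistolato, which restrict the growth rates and, in the non-central case, require Hermite rank two.
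\end{abstract}

\section{Introduction}

A space-time field is seldom observed on a window whose spatial and temporal sizes are comparable, and its covariance seldom factorizes. This paper is about the way these two features interact.

Let $d=d_1+d_2$ with $d_1,d_2\ge1$. Let $B=(B_x)_{x\in\R^d}$ be a measurable, centered, stationary Gaussian field whose covariance function $C$ is continuous, with $C(0)=1$. Throughout, $N$ is a standard Gaussian variable independent of everything else. We fix $\varphi:\R\to\R$ with $\E[\varphi(N)^2]<\infty$ and Hermite expansion
\[
\varphi=a_0+\sum_{q\ge R}a_qH_q,\qquad a_R\neq0 .
\]
The Hermite rank $R$ is at least $2$, except in Remark~\ref{rem:degenerate}. We also fix a bounded Borel set $D\subset\R^d$ of positive volume. For $t=(t_1,t_2)$ and $x=(x_1,x_2)\in\R^{d_1}\times\R^{d_2}$, put $tx=(t_1x_1,t_2x_2)$ and
\[
Y(t)=\int_{tD}\varphi(B_x)\,dx,\qquad \widetilde Y(t)=\frac{Y(t)-\E[Y(t)]}{\sqrt{\Var Y(t)}} .
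\]
The problem is to find the limit in law of $\widetilde Y(t)$ as $t_1,t_2\to\infty$. For $t_1=t_2$ it goes back to \cite{BM83,DM79,T79}, and for separable covariances it is treated in \cite{LMNP24}. The standard non-separable model is Gneiting's \cite{Gne02}:
\begin{equation}\label{eq:gneiting}
C(x)=c_2(\|x_2\|)\;c_1\big(\|x_1\|\,c_2(\|x_2\|)^{1/d_1}\big).
\end{equation}
At time lag $t_2$, its spatial correlation length is $c_2(t_2)^{-1/d_1}$. Measured in this unit, the width of the window is
\[
\kappa(t):=t_1\,c_2(t_2)^{1/d_1}.
\]

Leonenko, Maini, Nourdin and Pistolato \cite{LMNP26} studied \eqref{eq:gneiting} when $D$ is a product of convex bodies and $\kappa(t)\to\infty$. They proved central limit theorems in three regimes. For $R=2$ and power-law factors, they also proved convergence to a $2$-domain Rosenblatt law in a fourth regime. The latter proof uses cumulants and, as they explain, does not reach $R\ge3$, where moments need not determine the law. The critical exponents are only discussed there in a remark.

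\subsection*{Main contribution}
We remove the restrictions on the rank, the growth rates, the exponents and the shape of $D$.
\begin{itemize}
\item[(i)] Theorem~\ref{thm:clt} gives a necessary and sufficient condition for the central limit theorem.
\item[(ii)] Theorem~\ref{thm:phase} gives the limit for all regularly varying factors, all $R\ge2$ and all values of $\lim\kappa(t)\in[0,\infty]$. No spectral assumption is made.
\item[(iii)] Theorem~\ref{thm:all} describes all limit points without regular variation, and shows that the description cannot be narrowed.
\end{itemize}

\subsection*{Related results}
The closest work is \cite{LMNP26}. The $2$-domain Hermite laws were introduced in \cite{LMNP24} as limits for separable covariances with regularly varying spectral densities. That paper also studies \eqref{eq:gneiting} by comparison with separable functions. Reduction principles for space-time functionals are proved in \cite{LRM23}, and non-central theorems of rank two for asymptotically separable covariances in \cite{RM26}.

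A change of the limit at one particular ratio of growth rates is known as a \emph{scaling transition}. Pilipauskait\.e and Surgailis \cite{PS17} established it, for any rank and away from the boundary exponents, for nonlinear functions of moving averages on $\mathbb Z^2$ with asymptotically homogeneous coefficients. The three rows of Theorem~\ref{thm:phase} are the counterpart of their three regimes. Di Lillo, Maini and Marinucci \cite{DMM26} found, for neural network fields on the sphere, that the singularity of a limiting kernel decides between Gaussian and non-Gaussian fluctuations. They suggested that a general principle lies behind this. Proposition~\ref{prop:main} is such a principle for non-negative stationary covariances on $\R^d$.

Finally, a limit in law of double integrals is always a double integral plus an independent Gaussian variable \cite{NPo12}. For limits of general sequences in higher chaoses, see \cite{HMP24,Ass26}.

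\subsection*{Some notation}
All limits in $t$ are taken along a sequence with $t_1,t_2\to\infty$. The symbols $\lesssim$ and $\asymp$ denote inequalities up to constants that do not depend on $t$. For $x\in\R^d$ we always write $r=\|x_1\|$ and $s=\|x_2\|$. We put $E_M=\{x:r\le M,\ s\le M\}$ and $C_i(x_i)=c_i(\|x_i\|)$. Let $\mu$ be the uniform probability on $D$, and set
\[
\M(f)=\iint f(x-y)\,\mu(dx)\mu(dy),\qquad \Gamma_t(x)=C(tx),\qquad m_q=m_q(t)=\M(\Gamma_t^q).
\]

\subsection{Setting and main results}

\begin{assumption}[Gneiting type]\label{ass:G}
The covariance $C$ has the form \eqref{eq:gneiting}, where $c_1,c_2:[0,\infty)\to(0,1]$ are continuous and non-increasing, $c_1(0)=c_2(0)=1$, $\inf_{s>0}c_2(2s)/c_2(s)>0$ and $c_1(\infty)c_2(\infty)=0$.
\end{assumption}

The last condition only excludes a non-ergodic case, which is settled in Remark~\ref{rem:degenerate}. The other conditions hold for the class used in \cite{LMNP26}, where $c_1$ is completely monotone and $1/c_2$ is a Bernstein function (a non-negative function with completely monotone derivative), hence concave. They also hold for Gneiting's original family. To describe it, let $\Phi$ be completely monotone and let $\Psi>0$ be a Bernstein function, both on $(0,\infty)$, and put
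\[
G[\Phi,\Psi](x)=\Psi(s^2)^{-d_1/2}\,\Phi\big(r^2/\Psi(s^2)\big).
\]
If $\Phi(0+)=\Psi(0+)=1$, this is a covariance function \cite{Gne02}. We denote the set of these covariances by $\mathcal G$.

\begin{theorem}[Gaussian fluctuations]\label{thm:clt}
Let $C\ge0$ be any covariance function such that $m_1(t)\to0$. Then
\[
\widetilde Y(t)\convlaw N\qquad\text{if and only if}\qquad \eta(t):=\frac{m_1(t)^R}{m_R(t)}\longrightarrow0 .
\]
Moreover $\Var Y(t)\asymp\vol(tD)^2\,m_R(t)$. Under Assumption~\ref{ass:G} one always has $m_1(t)\to0$, and
\begin{equation}\label{eq:mq}
m_q(t)\asymp\int_0^1c_2(t_2s)^q\,v_q\big(t_1c_2(t_2s)^{1/d_1}\big)\,s^{d_2-1}ds,\qquad v_q(y):=\int_0^1c_1(yr)^q\,r^{d_1-1}dr .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:clt}
Under Assumption~\ref{ass:G}, $\widetilde Y(t)\convlaw N$ in each of the following cases:
\begin{itemize}
\item[(a)] $C\in L^R(\R^d)$;
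\item[(b)] $\kappa(t)\to\infty$ and $v_1(y)^R/v_R(y)\to0$ as $y\to\infty$; the latter holds if $C_1\in L^R(\R^{d_1})$;
\item[(c)] $c_1(r)\asymp(1+r)^{-\rho_1}$ with $0<R\rho_1<d_1$, and $C_2\in L^{R(1-\rho_1/d_1)}(\R^{d_2})$.
\end{itemize}
\end{corollary}

These are the three Gaussian regimes of \cite[Theorems 1.1 and 1.2]{LMNP26}, with fewer hypotheses. Case (a) is the known anisotropic Breuer--Major theorem. In (b) no regular variation of $c_2$ is needed, and in (c) the growth rates are free.

We turn to non-Gaussian limits. Call a kernel $K\ge0$ \emph{admissible} if it is even, belongs to $L^R_{\rm loc}(\R^d)$, and satisfies $\iint h(x)h(y)K(x-y)\,dx\,dy\ge0$ for all real $h\in C_c^\infty(\R^d)$. It is then the covariance of a generalized Gaussian field $X$, and the Wick power
\[
Z_R(K)=\int\wick{X_x^R}\,\mu(dx)
\]
is well defined (Section~\ref{sec:hermite}). It lies in the $R$th Wiener chaos and has variance $R!\,\M(K^R)$. When this variance is positive, $Z_R(K)$ is not Gaussian, and we write $\widetilde Z_R(K)$ for its standardization.

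\begin{assumption}[Regular variation]\label{ass:RV}
The function $c_2$ is regularly varying at infinity with index $-\rho_2\le0$. Either $C_1\in L^R(\R^{d_1})$, and we put $\alpha=d_1/R$; or $c_1$ is regularly varying with index $-\rho_1\le0$, and we put $\alpha=\min(\rho_1,d_1/R)$. In both cases, $\beta=\rho_2(1-\alpha/d_1)$.
\end{assumption}

\begin{theorem}[Phase diagram]\label{thm:phase}
Let Assumptions~\ref{ass:G} and~\ref{ass:RV} hold, and let $\kappa(t)\to\lambda\in[0,\infty]$. Put $b(t)=c_2(t_2)c_1(\kappa(t))$, and define a kernel $\cK_\lambda$ and a condition $(\mathrm L_\lambda)$ as follows.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c}
 & $\cK_\lambda(x)$ & $(\mathrm L_\lambda)$\\ \hline
$\lambda=\infty$ & $r^{-\alpha}s^{-\beta}$ & $R\alpha<d_1$ and $R\beta<d_2$\\
$0<\lambda<\infty$ & $s^{-\rho_2}\,c_1(\lambda rs^{-\rho_2/d_1})/c_1(\lambda)$ & $R\beta<d_2$\\
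$\lambda=0$ & $s^{-\rho_2}$ & $R\rho_2<d_2$
\end{tabular}
\end{center}
\begin{itemize}
\item[(i)] If $(\mathrm L_\lambda)$ holds, then $\cK_\lambda$ is admissible,
\[
\widetilde Y(t)\convlaw\sgn(a_R)\,\widetilde Z_R(\cK_\lambda)\qquad\text{and}\qquad
\theta(t):=\frac{R!\,a_R^2\,\M(\cK_\lambda^R)\vol(tD)^2\,b(t)^R}{\Var Y(t)}\longrightarrow1 .
\]
\item[(ii)] If $(\mathrm L_\lambda)$ fails, then $\widetilde Y(t)\convlaw N$, except possibly when
\begin{equation}\label{eq:exc}
0<\lambda<\infty,\qquad R\alpha<d_1,\qquad R\beta=d_2\qquad\text{and}\qquad\int_1^\infty\big(y^\alpha c_1(y)\big)^R\,\frac{dy}y<\infty .
\end{equation}
\item[(iii)] If \eqref{eq:exc} holds, then $\cK_\lambda$ is admissible and $\limsup\theta(t)\le1$. In this case $\widetilde Y(t)$ converges in law if and only if $\theta(t)$ has a limit $\theta$, and then
\[
\widetilde Y(t)\convlaw\sgn(a_R)\sqrt\theta\,\widetilde Z_R(\cK_\lambda)+\sqrt{1-\theta}\,N .
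\]
\end{itemize}
\end{theorem}

Every sequence of windows has a subsequence along which $\kappa(t)$ converges in $[0,\infty]$, so no growth rate is left out. If $D=D_1\times D_2$ and $\alpha,\beta>0$, then $\widetilde Z_R(\cK_\infty)$ is the $2$-domain Hermite variable $H^{\alpha,\beta}_{R,D_1\times D_2}$ of \cite{LMNP24}. Thus \cite[Theorem 1.3]{LMNP26} is the case $R=2$, $\lambda=\infty$ of (i), for power laws. Case \eqref{eq:exc} never occurs when $c_1$ is asymptotically a power law. In general it does occur, even with $0<\theta<1$ (Example~\ref{ex:mix}).

Our last theorem drops regular variation. For an admissible $K$ with $R!\,\M(K^R)\le1$, put
\[
\Lambda(K)=\sgn(a_R)\,Z_R(K)+\sqrt{1-R!\,\M(K^R)}\;N .
\]
Let $\mathcal L$ be the set of laws of those $\Lambda(K)$ for which $K=G[\Phi,\Psi]$. Here we allow $\Phi\equiv0$, $\Phi(0+)=\infty$ and $\Psi(0+)=0$.

\begin{theorem}[All limit laws]\label{thm:all}
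\leavevmode
\begin{itemize}
\item[(i)] Under Assumption~\ref{ass:G}, every sequence of windows has a subsequence along which $\widetilde Y(t)\convlaw\Lambda(K)$, where $K(x)=k_2(s)\,k_1(rk_2(s)^{1/d_1})$ for some non-increasing functions $k_1\ge0$ and $k_2>0$ on $(0,\infty)$. If $C\in\mathcal G$, the limit law belongs to $\mathcal L$.
\item[(ii)] There is a single $C\in\mathcal G$, satisfying Assumption~\ref{ass:G}, for which every law in $\mathcal L$ is the limit of $\widetilde Y(t)$ along some sequence of windows.
\end{itemize}
\end{theorem}

\subsubsection{Overview of the proof}
We rescale the window to $D$ and normalize the covariance so that it is bounded in $L^R_{\rm loc}$. If it converges almost everywhere, then it converges in $L^k_{\rm loc}$ for every $k<R$, although mass may be lost in $L^R$. We split the $R$th chaotic component into the Wick power of a mollified field and a remainder. The first part converges by a finite-dimensional argument, so no moment problem arises. The contractions of the remainder involve only powers $k<R$ of the covariance, and are therefore small. Hence the lost mass reappears as an independent Gaussian variable. This is Proposition~\ref{prop:main}. It reduces Theorems~\ref{thm:phase} and~\ref{thm:all} to the study of pointwise limits.

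\subsubsection{Further remarks and examples}

\begin{example}[Excursion volumes]\label{ex:exc}
Let $\varphi=\mathbf 1_{\{|\cdot|\ge u\}}$ with $u>0$, so that $R=2$. Take $d_2=1$, $c_1(r)=e^{-r}$, $c_2(s)=(1+s)^{-\rho_2}$ with $0<\rho_2<1$, and $t=(T^\nu,T)$ with $\nu>0$. Here $2\alpha=d_1$ and $2\beta=\rho_2$. If $\rho_2<1/2$, the limit is Gaussian exactly when $\nu>\rho_2/d_1$. If $\rho_2\ge1/2$, it is Gaussian for every $\nu$ except $\nu=\rho_2/d_1$.
\end{example}

\begin{example}[A mixed limit]\label{ex:mix}
Let $\varphi=H_2$, $d_1=d_2=1$, $D=[0,1]^2$ and
\[
c_1(r)=\frac1{1+\log(1+r)},\qquad c_2(s)=\frac1{1+\sqrt s\,\log(1+\sqrt s)},\qquad t=\big(1/c_2(T),\,T\big).
\]
Then \eqref{eq:exc} holds and $\theta(t)\to\theta\in(0,1)$ as $T\to\infty$; see Appendix~\ref{app}.
\end{example}

\begin{remark}[Two degenerate cases]\label{rem:degenerate}
If $R=1$, $C\ge0$ and $m_1(t)\to0$, then $\widetilde Y(t)\convlaw N$. If Assumption~\ref{ass:G} holds except that $c_\infty:=c_1(\infty)c_2(\infty)>0$, then, for any $R\ge1$, $\widetilde Y(t)$ converges in law to the standardization of $\sum_{q\ge R}a_qc_\infty^{q/2}H_q(N)$. Both facts are proved in Section~\ref{sec:central}.
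\end{remark}

\begin{remark}
In the Gaussian regimes we determine the variance up to constant factors only; see Proposition~\ref{prop:var} for power laws. We do not study rates of convergence.
\end{remark}

\subsection{Asymptotic separability}
For $\lambda=\infty$, the non-Gaussian limit in Theorem~\ref{thm:phase} comes from a product kernel. This extends to all ranks the asymptotic separability found in \cite{LMNP26} for $R=2$. The condition $\kappa(t)\to\infty$ is essential for that property, as we now show.

Let $\varphi=H_2$, let $D$ be a product of convex bodies, and let $12\,\zeta(t)$ be the fourth cumulant of $\widetilde Y(t)$. The definition in \cite[Section 1.2]{LMNP26}, read with an unrestricted double limit, requires $\zeta(t)-\zeta_1(t_1)\zeta_2(t_2)\to0$ for some functions $\zeta_i$ with values in $[0,1]$. Take the covariance of Example~\ref{ex:exc} with $\rho_2<1/2$. By Theorem~\ref{thm:phase} and hypercontractivity, $\zeta(t)$ tends to a positive constant if $\kappa(t)\to0$, and to $0$ if $\kappa(t)\to\infty$. Any sequence $t_1\to\infty$, and any sequence $t_2\to\infty$, can be completed to windows with $\kappa(t)\to0$. This forces $\liminf\zeta_1>0$ and $\liminf\zeta_2>0$, which contradicts the second limit.

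\subsection{Plan of the paper}
Section~\ref{sec:prelim} gathers the tools. Section~\ref{sec:proofs} treats the variance, then the central limit theorem, then the non-central theorems. Appendix~\ref{app} contains the computation for Example~\ref{ex:mix}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Wiener chaos and contractions}
We use the notation of \cite{NP12}. Thus $W$ is an isonormal process over a real separable Hilbert space $\cH$, $I_q$ is the multiple integral on $\cH^{\odot q}$, and $\otimes_k$ is the $k$th contraction. We write $\wick{W(h)^q}=I_q(h^{\otimes q})$, and $\nabla$ for the Malliavin derivative. For $q\ge2$ we need two results from \cite{NuP05}; see also \cite[Section 5.2]{NP12}.
\begin{itemize}
\item[(F1)] If $q!\|f_n\|^2\to\tau>0$ and $I_q(f_n)\convlaw\sqrt\tau N$, then $\|f_n\otimes_kf_n\|\to0$ for $1\le k<q$.
\item[(F2)] A non-zero element of the $q$th chaos has a strictly positive fourth cumulant.
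\end{itemize}
For $f\in\cH^{\otimes q}$ and $1\le k<q$, let $\|f\|_{(k)}$ be the operator norm of $f$, viewed as a Hilbert--Schmidt operator from $\cH^{\otimes k}$ to $\cH^{\otimes(q-k)}$. Put $[f]=\max_k\|f\|_{(k)}$. A contraction is a composition of two such operators. Hence, for symmetric $f$, and symmetric $h$ of order at least $k$,
\begin{equation}\label{eq:op}
\|f\|_{(k)}^2\le\|f\otimes_kf\|,\qquad \|h\otimes_kf\|\le\|h\|\,\|f\|_{(k)} .
\end{equation}

\begin{lemma}\label{lem:schur}
Let $x\mapsto u_x\in\cH^{\otimes k}$ and $x\mapsto w_x\in\cH^{\otimes(q-k)}$ be continuous on $\R^d$. Put $S(u)=\sup_{x\in D}\int|\langle u_x,u_y\rangle|\,\mu(dy)$. Then $\|\int u_x\otimes w_x\,\mu(dx)\|_{(k)}^2\le S(u)S(w)$.
\end{lemma}
\begin{proof}
Let $U:\cH^{\otimes k}\to L^2(\mu)$ be the map $h\mapsto\langle u_\cdot,h\rangle$. The operator $UU^*$ has kernel $\langle u_x,u_y\rangle$, so $\|U\|^2\le S(u)$ by the Schur test. The same holds for $w$. Now apply the Cauchy--Schwarz inequality to $\int\langle u_x,h\rangle\langle w_x,h'\rangle\,\mu(dx)$.
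\end{proof}

The next lemma is a variant of the asymptotic independence theorems of \cite{NR14,NNP16}. We prove it by the differential equation argument of \cite{NOL08}.

\begin{lemma}\label{lem:split}
Let $p\ge1$, and let $F_n=I_p(f_n)$ and $G_n=\sum_{q\ge\max(p,2)}I_q(h_{n,q})$ be bounded in $L^2$. Assume that $[h_{n,q}]\to0$ for each $q$, that $\E[F_nG_n]\to0$, and that $\lim_{M\to\infty}\sup_n\sum_{q>M}q!\|h_{n,q}\|^2=0$. Then, with $\sigma_n^2=\E[G_n^2]$,
\[
\E\big[e^{i\omega(F_n+G_n)}\big]-e^{-\omega^2\sigma_n^2/2}\,\E\big[e^{i\omega F_n}\big]\longrightarrow0\qquad\text{for all }\omega\in\R .
\]
\end{lemma}
\begin{proof}
By the last assumption we may suppose that the sum stops at a fixed $M\ge p$. Put $U_n=\sum_qI_{q-1}(h_{n,q})$, an $\cH$-valued variable whose divergence is $G_n$. Then $\E[G_nF]=\E\langle\nabla F,U_n\rangle$ for every $F\in\mathbb D^{1,2}$.

For $f\in\cH^{\odot p'}$ and $h\in\cH^{\odot q}$, the product formula writes $\langle\nabla I_{p'}(f),I_{q-1}(h)\rangle$ as a fixed linear combination of the integrals $I_{p'+q-2k}(f\widetilde\otimes_kh)$, $1\le k\le\min(p',q)$. Such a term is constant unless $k<\max(p',q)$. Since $q\ge p$, each non-constant term of $\langle\nabla F_n,U_n\rangle$ or $\langle\nabla G_n,U_n\rangle$ therefore contracts some $h_{n,q}$ over $k<q$ indices. By \eqref{eq:op} it tends to $0$ in $L^2$. Hence, in $L^2$,
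\[
\langle\nabla F_n,U_n\rangle\to0,\qquad\langle\nabla G_n,U_n\rangle-\sigma_n^2\to0 .
\]
For $\psi_n(y)=\E[e^{i(\omega F_n+yG_n)}]$ we obtain, uniformly in $|y|\le|\omega|$,
\[
\psi_n'(y)=-\E\big[e^{i(\omega F_n+yG_n)}\langle\omega\nabla F_n+y\nabla G_n,U_n\rangle\big]=-y\sigma_n^2\psi_n(y)+o(1).
\]
Integrate the derivative of $e^{y^2\sigma_n^2/2}\psi_n(y)$ from $0$ to $\omega$.
\end{proof}

\subsection{Generalized Hermite distributions}\label{sec:hermite}
We recall the classical construction of Wick powers; compare \cite{Maj81}. Fix an even probability density $\chi\in C_c^\infty(\R^d)$, and let $\chi_\eps=\eps^{-d}\chi(\cdot/\eps)$ for $0<\eps\le1$. For an admissible $K$, let $X$ be the centered Gaussian family with $\E[X(h)X(h')]=\iint h(x)h'(y)K(x-y)\,dx\,dy$. Put
\[
X^\eps_x=X(\chi_\eps(\cdot-x)),\qquad Z^\eps_R(K)=\int\wick{(X_x^\eps)^R}\,\mu(dx).
\]
Then $\E[Z_R^\eps(K)Z_R^\delta(K)]=R!\,\M((K*\chi_\eps*\chi_\delta)^R)$, which tends to $R!\,\M(K^R)$ as $\eps,\delta\to0$. So $Z_R^\eps(K)$ has a limit $Z_R(K)$ in $L^2$, and
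\begin{equation}\label{eq:moll}
\E\big[(Z_R(K)-Z_R^\eps(K))^2\big]=R!\,\M\big(K^R-2(K*\chi_\eps)^R+(K*\chi_\eps*\chi_\eps)^R\big).
\end{equation}
Clearly $Z_R(aK)$ has the law of $a^{R/2}Z_R(K)$ for $a\ge0$.

In the spectral representation, $Z^\eps_R(K)$ has kernel $\hat\mu(\omega_1+\dots+\omega_R)\prod_j\hat\chi(\eps\omega_j)$. Hence $Z_R(K)$ is the multiple integral of $\hat\mu(\omega_1+\dots+\omega_R)$ with respect to the spectral measure of $K$. For $K=r^{-\alpha}s^{-\beta}$ with $\alpha,\beta>0$, this measure is a multiple of $\|\omega'\|^{\alpha-d_1}\|\omega''\|^{\beta-d_2}d\omega'd\omega''$. We thus recover the definition of the $2$-domain Hermite variable in \cite{LMNP24}.

\begin{lemma}\label{lem:cont}
\leavevmode
\begin{itemize}
\item[(a)] Let $X^n,X$ be centered stationary Gaussian fields with continuous covariances $K_n\to K$, locally uniformly. For every $M$, the vector $(\int\wick{(X_x^n)^q}\,\mu(dx))_{q\le M}$ converges in law to $(\int\wick{X_x^q}\,\mu(dx))_{q\le M}$.
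\item[(b)] If $K_n,K$ are admissible and $K_n\to K$ in $L^R_{\rm loc}$, then $Z_R(K_n)\convlaw Z_R(K)$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) We have $\E[(\wick{(X^n_x)^q}-\wick{(X^n_y)^q})^2]=2\,q!\,(K_n(0)^q-K_n(x-y)^q)$, and the $K_n$ are equicontinuous at $0$. So the integrals are approximated in $L^2$ by Riemann sums, uniformly in $n$. The Riemann sums converge in law, because the finite-dimensional distributions and the variances $K_n(0)$ converge.

(b) For fixed $\eps$, part (a) gives $Z_R^\eps(K_n)\convlaw Z_R^\eps(K)$. The error \eqref{eq:moll} for $K_n$ tends to the error for $K$, and the latter vanishes as $\eps\to0$.
\end{proof}

\subsection{Miscellanea}
We have $\M(f)=\int fg_D$, where $g_D(z)=\vol(D\cap(D+z))/\vol(D)^2$ is the normalized covariogram. It is continuous and compactly supported, and $g_D(0)>0$. The next lemma is the well-known doubling property of non-negative positive definite functions; see \cite{GT19}.

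\begin{lemma}\label{lem:doubling}
Let $E$ be a bounded Borel neighborhood of $0$. Then $\int_Ef\asymp\M(f)$ for all continuous positive definite $f\ge0$, with constants depending only on $D$ and $E$.
\end{lemma}
\begin{proof}
By the Cauchy--Schwarz inequality, $\int f(z)g_D(z-a)\,dz\le\M(f)$ for every $a\in\R^d$. Since $g_D\ge g_D(0)/2$ on a ball, and finitely many translates of this ball cover $E$, we get $\int_Ef\lesssim\M(f)$. For the converse, take a ball $D'$ with $D'-D'\subset E$, and a centered ball $E'$ containing the support of $g_D$. The first part, applied to $D'$ and $E'$, gives $\M(f)\lesssim\int_{E'}f\lesssim\int fg_{D'}\lesssim\int_Ef$.
\end{proof}

If $0\le f\in L^R(\R^k)$, then
\begin{equation}\label{eq:smallo}
\frac1{\vol(E)}\int_Ef=o\big(\vol(E)^{-1/R}\big)\qquad\text{as }\vol(E)\to\infty .
\end{equation}
Indeed, write $f$ as an integrable function plus a function of small $L^R$ norm, and apply H\"older's inequality to the latter.

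Finally, let $c:[0,\infty)\to(0,1]$ be regularly varying with index $-\rho\le0$, and let $\delta>0$. For all large $T$ and \emph{all} $y>0$,
\begin{equation}\label{eq:potter}
c(Ty)/c(T)\lesssim\max(y^{-\rho-\delta},y^{-\rho+\delta}).
\end{equation}
When $Ty$ exceeds a suitable $T_0$, this is Potter's bound \cite[Theorem 1.5.6]{BGT}. Otherwise the ratio is at most $1/c(T)\lesssim T^{\rho+\delta}\le(T_0/y)^{\rho+\delta}$.

\section{Proofs}\label{sec:proofs}

It is convenient to let the field vary. Let $\Gamma_n\ge0$ be continuous covariances with $\Gamma_n(0)=1$. Realize the corresponding fields as $W(e_x)$, where $e_x=e_{n,x}$ and $\langle e_x,e_y\rangle=\Gamma_n(x-y)$. Put $m_q=\M(\Gamma_n^q)$. Let $V_n$ be the variance of $\int\varphi(W(e_x))\,\mu(dx)$, and let $\widetilde Y_n$ be its standardization. Then
\[
V_n=\sum_{q\ge R}q!\,a_q^2\,m_q,\qquad \widetilde Y_n=\sum_{q\ge R}I_q(f_{n,q}),\qquad f_{n,q}=\frac{a_q}{\sqrt{V_n}}\int e_x^{\otimes q}\,\mu(dx).
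\]
For $\Gamma_n=\Gamma_t$, the variable $\widetilde Y_n$ has the law of $\widetilde Y(t)$, and $\Var Y(t)=\vol(tD)^2V_n$.

\subsection{Variance asymptotics}
Since $m_q$ is non-increasing in $q$,
\begin{equation}\label{eq:V}
0\le V_n-R!\,a_R^2\,m_R\le\Var(\varphi(N))\,m_{R+1},\qquad \sum_{q>M}q!\|f_{n,q}\|^2\le\sum_{q>M}\frac{q!\,a_q^2}{R!\,a_R^2}.
\end{equation}
In particular $V_n\asymp m_R$, and the tail condition of Lemma~\ref{lem:split} will always hold.

\begin{proposition}\label{prop:var}
Under Assumption~\ref{ass:G}, $\Gamma_t\to0$ almost everywhere, $m_1(t)\to0$, and \eqref{eq:mq} holds. Suppose in addition that $c_1,c_2$ are asymptotically power laws with $\rho_1,\rho_2>0$. Put $t_*=t_1^{d_1/\rho_2}$, and let $j=1$ if $R\rho_1=d_1$ and $j=0$ otherwise. Then, for arbitrary growth rates,
\[
\frac{\Var Y(t)}{t_1^{2d_1}t_2^{d_2}}\asymp t_1^{-R\alpha}\int_1^{t_2\wedge t_*}z^{d_2-1-R\beta}\log^j\Big(\frac{et_*}z\Big)dz+\int_{t_2\wedge t_*}^{t_2}z^{d_2-1-R\rho_2}\,dz .
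\]
\end{proposition}
\begin{proof}
If $c_2(\infty)=0$, use $\Gamma_t(x)\le c_2(t_2s)$. Otherwise $c_1(\infty)=0$, and we use $\Gamma_t(x)\le c_1(t_1rc_2(\infty)^{1/d_1})$. In both cases $\Gamma_t\to0$ almost everywhere, so $m_1\to0$ by dominated convergence. Formula \eqref{eq:mq} is Lemma~\ref{lem:doubling} for $f=\Gamma_t^q$ and $E=E_1$, in polar coordinates.

For power laws, $v_R(y)\asymp(1+y)^{-R\alpha}\log^j(e+y)$, and $t_1c_2(z)^{1/d_1}\asymp(t_*/z)^{\rho_2/d_1}$ for $z\ge1$. Substitute $z=t_2s$ in \eqref{eq:mq}, and note that $[0,1]$ contributes the same order as $[1,2]$.
\end{proof}

\subsection{Proofs of the central limit theorems}\label{sec:central}

By Lemma~\ref{lem:doubling}, $S(e^{\otimes k})\lesssim m_k$. Lemma~\ref{lem:schur} then gives $\|f_{n,q}\|_{(k)}^2\lesssim m_km_{q-k}/m_R$. By H\"older's inequality, $q\mapsto m_q$ is log-convex. Hence $m_km_{q-k}\le m_1m_{q-1}$ and $m_{R-1}^{R-1}\le m_1m_R^{R-2}$. It follows that
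\begin{equation}\label{eq:contr}
[f_{n,R}]^2\lesssim\Big(\frac{m_1^R}{m_R}\Big)^{1/(R-1)},\qquad\qquad[f_{n,q}]^2\lesssim m_1\quad\text{for }q>R .
\end{equation}
For a bound in the other direction, consider the unit vector $\bar e=m_1^{-1/2}\int e_x\,\mu(dx)$. By Jensen's inequality,
\begin{equation}\label{eq:jensen}
\int\langle e_x,\bar e\rangle^q\,\mu(dx)=m_1^{-q/2}\int\Big(\int\Gamma_n(x-y)\,\mu(dy)\Big)^q\mu(dx)\ge m_1^{q/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:clt}]
Only the equivalence remains to be proved. If $\eta\to0$, then $[f_{n,q}]\to0$ for all $q\ge R$ by \eqref{eq:contr}. Lemma~\ref{lem:split}, with $F_n=0$ and $G_n=\widetilde Y_n$, gives $\widetilde Y_n\convlaw N$.

Conversely, let $\widetilde Y_n\convlaw N$, and put $F_n=I_R(f_{n,R})$ and $G_n=\widetilde Y_n-F_n$. Since $V_n\asymp m_R$, every subsequence has a further subsequence along which $\E[F_n^2]\to\tau\in(0,1]$. As $m_1\to0$, \eqref{eq:contr} shows that Lemma~\ref{lem:split} applies, with $\sigma_n^2\to1-\tau$. It gives $F_n\convlaw\sqrt\tau N$. By \eqref{eq:jensen}, \eqref{eq:op} and (F1),
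\[
\frac{m_1^R}{m_R}\lesssim\langle f_{n,R},\bar e^{\otimes R}\rangle^2\le\|f_{n,R}\|_{(1)}^2\le\|f_{n,R}\otimes_1f_{n,R}\|\longrightarrow0
\]
along the subsequence. Hence $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clt}]
(a) By Lemma~\ref{lem:doubling} and \eqref{eq:smallo}, $m_1^R=o(1/\vol(tE_1))$, while $m_R\gtrsim1/\vol(tE_1)$.

(b) In \eqref{eq:mq}, the argument of $v_q$ is at least $\kappa(t)$. H\"older's inequality in $s$ therefore gives $m_1^R\lesssim m_R\sup_{y\ge\kappa(t)}v_1(y)^R/v_R(y)$. If $C_1\in L^R$, then $v_1(y)^R=o(y^{-d_1})$ by \eqref{eq:smallo}, while $v_R(y)\gtrsim y^{-d_1}$ for $y\ge1$.

(c) Here $v_1(y)\lesssim y^{-\rho_1}$ for all $y>0$. Apply \eqref{eq:smallo} to $C_2^{1-\rho_1/d_1}$ in \eqref{eq:mq} to get $m_1^R=o(t_1^{-R\rho_1}t_2^{-d_2})$. Restricting \eqref{eq:mq} to $s\le1/t_2$ gives $m_R\gtrsim t_2^{-d_2}v_R(t_1)\gtrsim t_1^{-R\rho_1}t_2^{-d_2}$.
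\end{proof}

\begin{proof}[Proof of Remark~\ref{rem:degenerate}]
For $R=1$, the second bound in \eqref{eq:contr} still holds. Apply Lemma~\ref{lem:split} to the Gaussian variable $F_n=I_1(f_{n,1})$ and to $G_n=\widetilde Y_n-F_n$.

If $c_\infty>0$, then $\Gamma_t\to c_\infty$ almost everywhere, so $m_q\to c_\infty^q$. By \eqref{eq:jensen},
\[
\E\Big[\Big(\int H_q(W(e_x))\,\mu(dx)-m_1^{q/2}H_q(W(\bar e))\Big)^2\Big]\le q!\,(m_q-m_1^q)\longrightarrow0 .
\]
Multiply by $a_q^2$ and sum over $q$, using dominated convergence.
\end{proof}

\subsection{Proofs of the non-central limit theorems}

\subsubsection{From pointwise limits of covariances to limits in law}
Put
\[
\gamma_n=(a_R^2/V_n)^{1/R},\qquad K_n=\gamma_n\Gamma_n .
\]
Then $R!\,\M(K_n^R)=R!\|f_{n,R}\|^2\le1$. By Lemma~\ref{lem:doubling}, the sequence $(K_n)$ is therefore always bounded in $L^R_{\rm loc}(\R^d)$.

\begin{proposition}\label{prop:main}
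Suppose that $m_1\to0$ and that $K_n\to K$ almost everywhere. Then $K$ is admissible, $R!\,\M(K^R)\le1$, and $\widetilde Y_n\convlaw\Lambda(K)$.
\end{proposition}
\begin{proof}
Replacing $\varphi$ by $-\varphi$ if necessary, we assume $a_R>0$. By Fatou's lemma, $K\in L^R_{\rm loc}$ and $\theta:=R!\,\M(K^R)\le1$. By Vitali's theorem,
\begin{equation}\label{eq:vitali}
K_n\to K\quad\text{in }L^k_{\rm loc}\qquad\text{for }1\le k\le R-1 .
\end{equation}
In particular, $K$ is admissible. For fixed $\eps$, write $K'=K*\chi_\eps$ and $K''=K*\chi_\eps*\chi_\eps$, and likewise for $K_n$. By \eqref{eq:vitali}, $K_n'\to K'$ and $K_n''\to K''$ locally uniformly as $n\to\infty$. As $\eps\to0$, both $K'$ and $K''$ tend to $K$ in $L^R_{\rm loc}$.

Put $\xi_x=\gamma_n^{1/2}e_x$ and $\xi_x^\eps=\int\chi_\eps(y-x)\,\xi_y\,dy$. Then
\[
\langle\xi_x,\xi_y\rangle=K_n(x-y),\qquad\langle\xi_x,\xi^\eps_y\rangle=K_n'(x-y),\qquad\langle\xi^\eps_x,\xi^\eps_y\rangle=K_n''(x-y).
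\]
We split $f_{n,R}=\int\xi_x^{\otimes R}\,\mu(dx)$ as $f_n^\eps+h_n^\eps$, where $f_n^\eps=\int(\xi_x^\eps)^{\otimes R}\,\mu(dx)$.

\medskip\noindent\textbf{I. The mollified part.}
As $n\to\infty$, Lemma~\ref{lem:cont}(a) gives $I_R(f_n^\eps)\convlaw Z_R^\eps(K)$. Moreover,
\[
R!\|f_n^\eps\|^2\to R!\,\M\big((K'')^R\big),\qquad\langle f_n^\eps,h_n^\eps\rangle\to\M\big((K')^R-(K'')^R\big).
\]
As $\eps\to0$, these three limits tend to $Z_R(K)$, $\theta$ and $0$, respectively.

\medskip\noindent\textbf{II. The remainder.}
For $1\le k\le R-1$, put $\Delta^k_x=\xi_x^{\otimes k}-(\xi_x^\eps)^{\otimes k}$. Then
\[
h_n^\eps=\int\Delta_x^k\otimes\xi_x^{\otimes(R-k)}\,\mu(dx)+\int(\xi_x^\eps)^{\otimes k}\otimes\Delta_x^{R-k}\,\mu(dx).
\]
Since $(K_n)$ is bounded in $L^R_{\rm loc}$, the quantities $S(\xi^{\otimes k})$ and $S((\xi^\eps)^{\otimes k})$ are bounded uniformly in $n$ and $\eps$. Let $E$ be a ball containing $D-D$. Then
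\[
\vol(D)\,S(\Delta^k)\le\big\|K_n^k-2(K_n')^k+(K_n'')^k\big\|_{L^1(E)} .
\]
By \eqref{eq:vitali}, the right-hand side tends to $\|K^k-2(K')^k+(K'')^k\|_{L^1(E)}$ as $n\to\infty$. This in turn vanishes as $\eps\to0$. Lemma~\ref{lem:schur} yields $\lim_{\eps\to0}\limsup_n[h_n^\eps]=0$.

\medskip\noindent\textbf{III. Conclusion.}
Convergence in law is metrizable. By I and II, we can thus choose $\eps_n\to0$ so slowly that $F_n=I_R(f_n^{\eps_n})$ satisfies
\[
F_n\convlaw Z_R(K),\qquad\E[F_n^2]\to\theta,\qquad\langle f_n^{\eps_n},h_n^{\eps_n}\rangle\to0,\qquad[h_n^{\eps_n}]\to0 .
\]
Let $G_n=\widetilde Y_n-F_n=I_R(h_n^{\eps_n})+\sum_{q>R}I_q(f_{n,q})$. Then $\E[F_nG_n]\to0$, and hence $\E[G_n^2]\to1-\theta$. By \eqref{eq:V} and \eqref{eq:contr}, Lemma~\ref{lem:split} applies. It gives $\E[e^{i\omega\widetilde Y_n}]\to e^{-(1-\theta)\omega^2/2}\,\E[e^{i\omega Z_R(K)}]$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:phase}}
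Write $b=b(t)$ and $\kappa=\kappa(t)$, and write $V,\gamma$ for $V_n,\gamma_n$ when $\Gamma_n=\Gamma_t$. Put
\[
u_t(s)=\frac{c_2(t_2s)}{c_2(t_2)},\qquad J_t(x)=\frac{\Gamma_t(x)}{b}=u_t(s)\,\frac{c_1(\kappa\,r\,u_t(s)^{1/d_1})}{c_1(\kappa)} .
\]
If $\lambda=\infty$ and $C_1\in L^R$, then $(\mathrm L_\infty)$ fails and the claim is Corollary~\ref{cor:clt}(b). We exclude this case from now on. Then, for $\lambda=\infty$, $c_1$ is regularly varying with index $-\alpha$.

We have $u_t(s)\to s^{-\rho_2}$. Therefore
\[
J_t(x)\to\cK_\lambda(x)\qquad\text{whenever }r,s>0 .
\]
For $\lambda<\infty$ this follows from the continuity of $c_1$. For $\lambda=\infty$ it follows from the uniform convergence theorem \cite[Theorem 1.5.2]{BGT}.

\medskip\noindent\textbf{I. Domination.}
Fix $M\ge1$ and a small $\delta>0$. On $E_M$ we have $1\lesssim u_t(s)\lesssim s^{-\rho_2-\delta}$, by monotonicity and \eqref{eq:potter}. Put $a=\max(\alpha-\delta,0)$. Then $c_1(y)\lesssim y^{-a}$ for all $y>0$. When $C_1\in L^R$, this holds because monotonicity gives $y^{d_1}c_1(y)^R\lesssim\|C_1\|_{L^R}^R$. Using \eqref{eq:potter} for $c_1$ when $\lambda=\infty$, we obtain on $E_M$
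\begin{equation}\label{eq:dom}
J_t(x)\lesssim\begin{cases}
r^{-\alpha-\delta}\,s^{-(\rho_2+\delta)(1-(\alpha-\delta)/d_1)}&\text{if }\lambda=\infty,\\
r^{-a}\,s^{-(\rho_2+\delta)(1-a/d_1)}&\text{if }0<\lambda<\infty,\\
s^{-\rho_2-\delta}&\text{if }\lambda=0 .
\end{cases}
\end{equation}
Note that $Ra<d_1$ in all cases.

\medskip\noindent\textbf{II. Proof of (i).}
Under $(\mathrm L_\lambda)$, the bound \eqref{eq:dom} lies in $L^R(E_M)$ for small $\delta$. So $J_t\to\cK_\lambda$ in $L^R_{\rm loc}$, the kernel $\cK_\lambda$ is admissible, and $m_R/b^R\to\M(\cK_\lambda^R)\in(0,\infty)$. Since $\Gamma_t\le1$ and $\Gamma_t\to0$ almost everywhere, we also have $m_{R+1}/b^R=\M(J_t^R\Gamma_t)\to0$. By \eqref{eq:V}, $\theta(t)\to1$. By the definition of $\theta(t)$,
\begin{equation}\label{eq:theta}
\gamma\Gamma_t=\Big(\frac{\theta(t)}{R!\,\M(\cK_\lambda^R)}\Big)^{1/R}J_t ,
\end{equation}
and Proposition~\ref{prop:main} concludes.

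\medskip\noindent\textbf{III. Proof of (ii).}
Suppose that both $(\mathrm L_\lambda)$ and \eqref{eq:exc} fail. We claim that $\int_{E_M}\cK_\lambda^R=\infty$ for every $M>0$. This is clear for $\lambda\in\{0,\infty\}$. For $0<\lambda<\infty$ we have $R\beta\ge d_2$, so $\rho_2>0$, and the integral is a positive multiple of
\begin{equation}\label{eq:crit}
\int_0^Ms^{d_2-1-R\rho_2}\,v_R\big(M\lambda s^{-\rho_2/d_1}\big)\,ds .
\end{equation}
If $R\alpha=d_1$, we use $v_R(y)\gtrsim y^{-d_1}$ for $y\ge1$. The integrand is then $\gtrsim s^{d_2-1-R\beta}$ near $0$, and \eqref{eq:crit} diverges. If $R\alpha<d_1$, Karamata's theorem \cite[Proposition 1.5.8]{BGT} gives $v_R(y)\asymp c_1(y)^R$. With the slowly varying function $L(y)=y^\alpha c_1(y)$, the integrand is then of order $s^{d_2-1-R\beta}L(M\lambda s^{-\rho_2/d_1})^R$. So \eqref{eq:crit} is finite exactly when $R\beta=d_2$ and $\int_1^\infty L(y)^R\,dy/y<\infty$, that is, under \eqref{eq:exc}. The claim follows.

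Since $g_D>0$ near $0$, Fatou's lemma gives $m_R/b^R=\M(J_t^R)\to\infty$. Hence $\gamma b\to0$, and $\gamma\Gamma_t=\gamma b\,J_t\to0$ almost everywhere. Apply Proposition~\ref{prop:main} with $K=0$.

\medskip\noindent\textbf{IV. Proof of (iii).}
Under \eqref{eq:exc}, we have just seen that $\cK_\lambda\in L^R_{\rm loc}$. Since $\beta<d_2$, the bound \eqref{eq:dom} gives $J_t\to\cK_\lambda$ in $L^1_{\rm loc}$, so $\cK_\lambda$ is admissible. Fatou's lemma and \eqref{eq:V} give $\limsup\theta(t)\le1$. Along any subsequence with $\theta(t)\to\theta$, the stated limit follows from \eqref{eq:theta} and Proposition~\ref{prop:main}. Its fourth cumulant is $\theta^2$ times that of $\widetilde Z_R(\cK_\lambda)$. By (F2), different values of $\theta$ give different laws. \qed

\subsubsection{Proof of Theorem~\ref{thm:all}}

\begin{proof}[Proof of (i)]
Keep the notation above and put $w_t(r)=\gamma\,c_2(t_2)\,c_1(\kappa r)$. Then
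\[
\gamma\Gamma_t(x)=u_t(s)\,w_t\big(r\,u_t(s)^{1/d_1}\big),
\]
and both $u_t$ and $w_t$ are non-increasing. Let $\delta_0=\inf_sc_2(2s)/c_2(s)$. For $2^{-k}\le s\le2^k$ we have $\delta_0^k\le u_t(s)\le\delta_0^{-k}$. For $1\le s\le2$ and $r\le r_0$ we have $\gamma\Gamma_t(x)\ge\delta_0\,w_t(r_0)$. Since $\gamma\Gamma_t$ is bounded in $L^R_{\rm loc}$, it follows that $w_t(r_0)$ is bounded for each $r_0>0$.

By Helly's selection theorem, along a subsequence $u_t\to k_2>0$ and $w_t\to k_1\ge0$ pointwise on $(0,\infty)$. By monotonicity, $\gamma\Gamma_t(x)\to K(x)$ whenever $k_1$ is continuous at $rk_2(s)^{1/d_1}$. For each $s$ this excludes at most countably many $r$, so Proposition~\ref{prop:main} applies.

If $C\in\mathcal G$, then $y\mapsto w_t(\sqrt y)$ is completely monotone and $y\mapsto u_t(\sqrt y)^{-2/d_1}$ is a Bernstein function. Both classes are closed under finite pointwise limits on $(0,\infty)$ \cite[Chapters 1 and 3]{SSV}. So $K$ has the form $G[\Phi,\Psi]$.
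\end{proof}

\begin{proof}[Proof of (ii)]
The statement is an analogue of Doeblin's universal laws \cite{Doe40}, and we prove it by a category argument. Let $\mathcal P$ be the set of pairs $(\Phi,\Psi)$ of continuous functions on $[0,\infty)$, equal to $1$ at $0$, with $\Phi$ completely monotone and $\Psi$ Bernstein. It is closed under locally uniform convergence, and hence completely metrizable.

\medskip\noindent\textbf{I. Regular targets.}
Call $K=G[\Phi,\Psi]$ \emph{regular} if $\Phi$ and $\Psi$ are $C^1$ on $[0,\infty)$, $\Psi(0)>0$ and $R!\,\M(K^R)<1$. We claim that regular kernels give a dense subset of $\mathcal L$. Let $K=G[\Phi,\Psi]$ define a law in $\mathcal L$, and put $K_\eps=G[\Phi(\cdot+\eps),\Psi(\cdot+\eps)]$. Then $K_\eps\to K$ almost everywhere. The quantity
\[
\int_{\|x_1\|\le M}G[\Phi,\Psi]^R\,dx_1=\Psi(s^2)^{-d_1(R-1)/2}\int_{\|y\|\le M\Psi(s^2)^{-1/2}}\Phi(\|y\|^2)^R\,dy
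\]
increases with $\Phi$ and decreases with $\Psi$. So $\|K_\eps\|_{L^R(E_M)}\le\|K\|_{L^R(E_M)}$. By Fatou's lemma and the Riesz--Scheff\'e lemma, $K_\eps\to K$ in $L^R_{\rm loc}$. After multiplication by constants tending to $1$, the $K_\eps$ are regular. Lemma~\ref{lem:cont}(b) proves the claim.

\medskip\noindent\textbf{II. Perturbation.}
Let $(\Phi_0,\Psi_0)\in\mathcal P$, with $\Phi_0$ exponentially decaying and $\Psi_0$ bounded. Such pairs are dense in $\mathcal P$: replace any pair $(\Phi_0,\Psi_0)$ by $e^{-\delta y}\Phi_0(y)$ and $\Psi_0(y/(1+\delta y))$, and let $\delta\to0$. Let $K=G[\Phi,\Psi]$ be regular. For a constant $A>0$ to be chosen, put $\eps_n=An^{-d_1/R}$, $t=(n^{3/2},e^n)$ and
\begin{align*}
\Phi_n(y)&=(1-\eps_n\Phi(0))\,\Phi_0(y)+\eps_n\Phi(y/n^2),\\
\Psi_n(y)&=\Psi_0(y)+n\big(\Psi(e^{-2n}y)-\Psi(0)\big)+n\Psi(0)\big(1-\exp(-e^{-n}y)\big).
\end{align*}
For large $n$, the pair $(\Phi_n,\Psi_n)$ lies in $\mathcal P$, and it converges to $(\Phi_0,\Psi_0)$. We show that $\widetilde Y_n\convlaw\Lambda(K)$ for $\Gamma_n(x)=G[\Phi_n,\Psi_n](tx)$.

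Let $\psi_n(s)=\Psi_n(e^{2n}s^2)/n$. Then $\psi_n(s)\to\Psi(s^2)$ for $s>0$. Moreover $\psi_n\ge1/n$ everywhere, and $\psi_n\ge\Psi(0)/2$ outside the slab $\{s<e^{-n/2}\}$. With $b_n=\eps_nn^{-d_1/2}$ we have $\Gamma_n=b_n(P_n+Q_n)$, where
\[
P_n=\psi_n^{-d_1/2}\,\Phi(r^2/\psi_n),\qquad Q_n=\big(\eps_n^{-1}-\Phi(0)\big)\,\psi_n^{-d_1/2}\,\Phi_0(n^2r^2/\psi_n).
\]
Both functions are bounded by a power of $n$, so the slab makes an exponentially small contribution to the integrals below. Outside the slab, $P_n$ is uniformly bounded. Almost everywhere, $P_n\to K$ and $Q_n\to0$. The substitution $x_1=\psi_n^{1/2}y/n$ and dominated convergence give $\M(Q_n^k)\to0$ for $1\le k<R$, and $\M(Q_n^R)\to A^{-R}\ell$, where
\[
\ell=\int_{\R^{d_1}}\Phi_0(\|y\|^2)^R\,dy\int_{\R^{d_2}}\Psi(s^2)^{-d_1(R-1)/2}\,g_D(0,x_2)\,dx_2\in(0,\infty).
\]
By the binomial formula, $m_R/b_n^R\to\M(K^R)+A^{-R}\ell$. Since $K$ is regular, we can choose $A$ so that this limit equals $1/R!$.

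Outside the slab, $\Gamma_n\le(n\psi_n)^{-d_1/2}\lesssim n^{-d_1/2}$. So $m_1\to0$ and $m_{R+1}=o(b_n^R)$. By \eqref{eq:V}, $\gamma_nb_n\to1$. Therefore $\gamma_n\Gamma_n\to K$ almost everywhere, and Proposition~\ref{prop:main} applies.

\medskip\noindent\textbf{III. Category.}
Fix a countable base of the weak topology on laws on $\R$, and let $U_1,U_2,\dots$ be those of its members that meet $\mathcal L$. Let $O_{j,k}$ be the set of $(\Phi,\Psi)\in\mathcal P$ with the following two properties: $\inf\Phi<1/k$; and, for $C=G[\Phi,\Psi]$, the law of $\widetilde Y(t)$ lies in $U_j$ for some $t$ with $t_1,t_2>k$.

For fixed $t$, the law of $\widetilde Y(t)$ depends continuously on $(\Phi,\Psi)$, by Lemma~\ref{lem:cont}(a) and \eqref{eq:V}. So $O_{j,k}$ is open. By I and II, it is dense. By Baire's theorem, some pair belongs to every $O_{j,k}$. It satisfies $\Phi(\infty)=0$, hence Assumption~\ref{ass:G}, and it has every law in $\mathcal L$ as a limit point.
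\end{proof}

\appendix
\section{A critical example}\label{app}

We verify Example~\ref{ex:mix}. The composition of a completely monotone function with a Bernstein function is completely monotone \cite[Chapter 3]{SSV}. This applies to $c_1$, and to
\[
(1/c_2)'(s)=\frac12\int_0^1\frac{da}{1+a\sqrt s}+\frac1{2(1+\sqrt s)} .
\]
So $C$ belongs to the class of \cite{LMNP26}. We have $\kappa=1$, $\alpha=0$, $\beta=\rho_2=1/2$ and $\int_1^\infty c_1(y)^2\,dy/y<\infty$, so \eqref{eq:exc} holds. Also $C_2\in L^2(\R)$.

Since $\varphi=H_2$, we have $\theta(t)=\M(\cK_1^2)/\M(J_t^2)$. Put $w(y)=2\int_0^1(1-r)\,c_1(yr)^2\,dr$. By \eqref{eq:potter} and dominated convergence, $w(y)\sim(\log y)^{-2}$ as $y\to\infty$. Moreover,
\[
c_1(1)^2\,\M(J_t^2)=2\int_0^1(1-s)\,u_t(s)^2\,w(u_t(s))\,ds .
\]
On $[T^{-1/2},1]$ we have $u_t(s)\asymp s^{-1/2}$, so the integrand is $\lesssim s^{-1}\log^{-2}(e/s)$. This part therefore tends to $c_1(1)^2\,\M(\cK_1^2)$. With $z=Ts$, the remaining part equals
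\[
2\int_0^{\sqrt T}\Big(1-\frac zT\Big)\,c_2(z)^2\;\frac{w\big(c_2(z)/c_2(T)\big)}{T\,c_2(T)^2}\,dz .
\]
Here $Tc_2(T)^2\sim4/\log^2T$, so the last fraction tends to $1$ for each fixed $z$. It is uniformly bounded, because $c_2(z)/c_2(T)\gtrsim T^{1/4}$ for $z\le\sqrt T$. Hence this part tends to $\|C_2\|_{L^2(\R)}^2$, and
\[
\theta(t)\longrightarrow\frac{\M(\cK_1^2)}{\M(\cK_1^2)+c_1(1)^{-2}\,\|C_2\|^2_{L^2(\R)}}\in(0,1).
\]

\end{document}
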